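\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\bM}{\mathbf M}\newcommand{\bH}{\mathbf H}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}\newcommand{\ve}{\mathbf e}
\newcommand{\one}{\mathbf 1^{\rm t}}
\newcommand{\bpi}{\boldsymbol\pi}\newcommand{\bxi}{\boldsymbol\xi}

\begin{document}
\title{Linear-fractional branching processes\\ beyond positive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an irreducible linear-fractional Bienaym\'e-Galton-Watson process with
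countably many types, we determine exactly when the powers of the mean matrix,
divided by the expected population size, have a limit of rank one. No recurrence
is assumed. In the $R$-recurrent case the criterion is that the tail of the life
length be negligible compared with the expected population size. Necessary and
sufficient conditions for Yaglom limits follow. The main tool is a necessary and
sufficient condition for the ratio limit property of an arbitrary aperiodic
renewal sequence.
\end{abstract}

\section{Introduction}

The long-term behaviour of a multi-type Bienaym\'e-Galton-Watson (BGW) process is
governed by the powers of its mean matrix $\bM$. With finitely many types these
powers are described by the Perron-Frobenius theorem. With countably many types
the matrix has a convergence parameter $R$, and it may be $R$-positively
recurrent, $R$-null recurrent, or $R$-transient. Only in the first case does
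$R^n\bM^n$ have a non-zero limit.

Sagitov \cite{Sa} made this classification explicit for the linear-fractional
processes, whose mean matrices have the form
\be\label{M}
\bM=\bH+m\bH\one\bg .
\ee
Here $\bH$ is a sub-stochastic matrix, $\bg$ is a probability vector, and $m>0$.
His main result, \cite[Theorem 8]{Sa}, identifies the three cases and computes
$\lim R^n\bM^n$ in the positively recurrent one. The other two cases were left
for future work. Lindo and Sagitov \cite{LS} extended the theory to general type
spaces, see also \cite{Sa2}. Their limit theorems again assume positive
recurrence, and in the null recurrent case they obtain only $R^n\bM^n\to0$.
Positive recurrence is also assumed in the critical limit theorem of Topchii,
Vatutin and Dyakonova \cite{TVD} for more general offspring laws.

In this paper the normalization $R^{-n}$ is replaced by the expected population
size
\[
a_n=\bg\bM^n\one ,
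\]
which makes sense in all three cases. Section \ref{Smod} collects what we need
from \cite{Sa}, including the life length tail $d_n=\bg\bH^n\one$ of the
associated Crump-Mode-Jagers (CMJ) process.

Ratio limit theorems for recurrent chains, due to Orey \cite{O}, Pruitt \cite{P}
and Nummelin \cite{N}, take as their hypothesis that $t_{n+1}/t_n\to1$ for an
embedded renewal sequence. In Section \ref{Sren} we give a necessary and
sufficient condition for this property, valid for every aperiodic renewal
sequence, whether recurrent or not.

Our main result, Theorem \ref{main}, is stated in Section \ref{Smain}. It gives a
necessary and sufficient condition for $\bM^n/a_n$ to converge to a matrix of rank
one. In the recurrent case the condition is simply $d_n=o(a_n)$. It holds for
every critical recurrent process. We show by an example that it can fail for a
subcritical one, although the convergence then survives along a set of times of
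density one.

Section \ref{Slim} deduces limit theorems for the process conditioned on
survival. The proofs are given in Section \ref{Spr}. Their key step is an
inequality for renewal sequences, Lemma \ref{key}, obtained from the
exchangeability of the steps of a renewal bridge.

\section{The linear-fractional model}\label{Smod}

Vectors are rows indexed by $1,2,\ldots$, the $\ve_i$ are the unit vectors,
$\one$ is the column of ones, and $\|\cdot\|$ is the $\ell^1$-norm.
\emph{For vectors, convergence and the symbol $o(\cdot)$ always refer to this
norm.}

\begin{definition}
Let $\bh$ be a sub-probability vector. A random vector has the distribution
{\rm LF}$(\bh,\bg,m)$ if it is zero with probability $1-\|\bh\|$, and otherwise
equals $\ve_{Y_0}+\ldots+\ve_{Y_N}$. Here $N,Y_0,Y_1,\ldots$ are independent, $N$
is geometric on $\{0,1,\ldots\}$ with mean $m$, the law of $Y_0$ is
$\bh/\|\bh\|$, and the law of each other $Y_k$ is $\bg$.
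\end{definition}

In the linear-fractional BGW-process $\bZ^{(n)}$ with parameters $(\bH,\bg,m)$, a
particle of type $i$ has the offspring law LF$(\ve_i\bH,\bg,m)$. The process
starts from one particle. We write $\mathbb P_i$ if its type is $i$, and
$\mathbb P_{\bg}$ if its type has law $\bg$. By \cite[Theorem 3]{Sa}, when the
initial type has law $\bx$, the vector $\bZ^{(n)}$ has the distribution
LF$(\bh^{(n)},\bg^{(n)},m^{(n)})$, where
\begin{gather}
m^{(n)}=m\sum_{k<n}a_k,\qquad m^{(n)}\bg^{(n)}=m\sum_{k<n}\bg\bM^k,\label{mn}\\
\|\bh^{(n)}\|={\|\bx\bM^n\|\over1+m^{(n)}},\qquad
{\bh^{(n)}\over\|\bh^{(n)}\|}=(1+m^{(n)}){\bx\bM^n\over\|\bx\bM^n\|}
-m^{(n)}\bg^{(n)}.\label{hn}
\end{gather}

A line of first-born particles can be regarded as one individual of a
CMJ-process. Its life length $L$ satisfies $\mathbb P(L>n)=d_n$. Put
\[
f(s)=\sum_{n\ge1}d_ns^n,\quad \mu=mf(1),\quad
R=\sup\{s>0:mf(s)\le1\},\quad q=mf(R)\le1 .
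\]
The mean age at childbearing is $\beta=m\sum nd_nR^n$ if $q=1$, and $\beta=\infty$
if $q<1$.

\emph{We assume throughout that $\bM$ is irreducible.} By \cite[Theorem 8]{Sa},
this means that $\bH$ has no zero rows and that for each $i$ there are $l\ge0$ and
$c>0$ with $\bg\bH^l\ge c\ve_i$. Hence $d_n>0$ for all $n$. Since $d_n$ is
non-increasing, we also get
\be\label{dom}
\|\ve_i\bH^n\|\le c^{-1}d_{n+l}\le C_id_n .
\ee
Aperiodicity is automatic, because the $j$-th diagonal element of $\bM$ is
positive when $g_j>0$. The same theorem says that $R$ is the convergence parameter
of $\bM$, that $\bM$ is $R$-recurrent if and only if $q=1$, and that it is
$R$-positively recurrent if and only if $\beta<\infty$. In the last case
$R^n\bM^n$ converges element-wise to a positive matrix of rank one.

\section{Ratio limits for renewal sequences}\label{Sren}

Let $p_0=0$ and $p_n\ge0$, with $\gcd\{n:p_n>0\}=1$. The corresponding renewal
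sequence is
\[
t_0=1,\qquad t_n=\sum_{k=1}^np_kt_{n-k},\quad n\ge1 .
\]
Since $t_{n+k}\ge t_nt_k$, the limit of $t_n^{1/n}$ exists. If it is finite, it
can be made equal to $1$ by multiplying $p_n$ by a geometric sequence, and then
$q=\sum p_n\le1$. In our application $p_n=md_nR^n$, so that the two uses of the
letter $q$ agree.

\begin{theorem}\label{ren}
Suppose that $t_n^{1/n}\to1$.
\begin{description}
\item[(i)] The following statements are equivalent:

{\rm(a)} $t_{n+1}/t_n\to1$;

{\rm(b)} $p_{n+1}-p_n=o(t_n)$;

{\rm(c)} $p_{n+1}-\theta p_n=o(t_n)$ for some constant $\theta\ge0$.
\item[(ii)] We have $p_n=o(t_n)$ if and only if $q=1$ and {\rm(a)} holds. When
$q=1$, {\rm(a)} is also equivalent to $\limsup(p_{n+1}-p_n)/t_n\le0$.
\item[(iii)] If $p_1>0$ and $p_n/t_n$ converges, then {\rm(a)} holds and the limit
is $(1-q)^2$.
\end{description}
\end{theorem}

The study of (a) goes back to de Bruijn and Erd\H os \cite{BE}, who proved that it
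follows from the convergence of $p_{n+1}/p_n$. For $q=1$, Garsia, Orey and
Rodemich \cite{GOR} weakened this to $\limsup p_{n+1}/p_n\le1$. As $p_n\le t_n$,
Theorem \ref{ren} contains both results. The idea of comparing $p_n$ with $t_n$
belongs to this early literature, and we claim no novelty for the necessity of the
conditions in (i) and (ii). We know of no earlier proof of their sufficiency.

For $q<1$, the relation $p_n\sim(1-q)^2t_n$ is classical under the assumptions
$p_{n+1}\sim p_n$ and $\sum_kp_kp_{n-k}\sim2qp_n$, see \cite{CNW} and \cite{EO}.
The point of (iii) is that nothing is assumed about $p_{n+1}/p_n$ or about the
value of the limit.

By \cite{O}, an irreducible aperiodic recurrent Markov chain has the strong ratio
limit property if and only if its return probabilities to a fixed state satisfy
(a). Theorem \ref{ren} shows that this happens exactly when the probability of a
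first return at time $n$ is negligible compared with the probability of a return
at time $n$.

\section{The Perron-Frobenius theorem in ratio form}\label{Smain}

\begin{definition}
We say that $\bM$ has the ratio property if there are a probability vector $\bv$
and positive numbers $u_i$ such that
\be\label{PF}
\bg\bM^n/a_n\to\bv\qquad\mbox{and}\qquad \ve_i\bM^n/a_n\to u_i\bv
\quad\mbox{for all }i .
\ee
\end{definition}

\begin{theorem}\label{main}
Let the matrix \eqref{M} be irreducible.
\begin{description}
\item[(i)] The ratio $a_{n+1}/a_n$ converges if and only if
$d_{n+1}-\theta d_n=o(a_n)$ for some $\theta\ge0$. The limit is then $1/R$, and
one can take $\theta=1/R$.
\item[(ii)] The vector $\bg\bM^n/a_n$ converges if and only if, for some
probability vector $\bpi$,
\be\label{Hg}
\bg\bH^n-d_n\bpi=o(a_n).
\ee
The ratio property holds if and only if, in addition, there are $\kappa_i\ge0$
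such that
\be\label{Hi}
\ve_i\bH^n-\kappa_id_n\bpi=o(a_n)\quad\mbox{for all }i .
\ee
The limits are given by
\be\label{uv}
\bv={m\over1+m}\sum_{k\ge0}R^k\bg\bH^k+{1-q\over1+m}\,\bpi,\qquad
u_i=m\sum_{k\ge1}R^k\ve_i\bH^k\one+(1-q)\kappa_i .
\ee
\item[(iii)] The matrix $\bM$ is $R$-recurrent and has the ratio property if and
only if
\be\label{crit}
d_n=o(a_n).
\ee
Condition \eqref{crit} holds whenever $\mu\ge1$ or $\beta<\infty$.
\item[(iv)] If $\bM$ is $R$-recurrent, then \eqref{PF} and \eqref{uv} always hold
as $n\to\infty$ within some set of integers of density one.
\item[(v)] If $d_n/a_n$ converges, then its limit is $(1-q)^2/(1+m)$, and
$a_{n+1}/a_n\to1/R$.
\end{description}
\end{theorem}

When $\beta<\infty$ we have $R^na_n\to(1+m)/(m\beta)$, so (iii) recovers the limit
found in \cite[Theorem 8]{Sa}, with convergence of each row in norm. For $\mu=1$
the relation $a_{n+1}/a_n\to1$ could also be taken from \cite{GOR}, since $d_n$ is
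monotone. That argument is not available when $R>1$.

Since $d_n\le a_n$, condition \eqref{Hg} holds whenever the killed Markov chain
with matrix $\bH$ has a Yaglom limit, that is, whenever $\bg\bH^n/d_n$ converges.
In the transient case $\limsup d_n/a_n>0$ by (iii). Comparing \eqref{Hg} at times
$n$ and $n+1$ and using (i), we then find $R\bpi\bH=\bpi$. Thus the extra term of
$\bv$ in \eqref{uv} is a multiple of a quasi-stationary distribution of $\bH$. If
$\bM$ is transient with $R=1$, no such $\bpi$ exists, by \eqref{dom} and
$d_n\to0$, and so $\bg\bM^n/a_n$ does not converge in norm. We do not
characterize the merely element-wise limits that may occur when mass escapes to
infinity in the type space.

One might hope that recurrence alone implies the ratio property. This is false for
every $R>1$.

\medskip\noindent{\bf Example}.
Fix $m>0$ and $R>1$. Choose an integer $N_0\ge1$ with $mR^{N_0}\ge1$, and put
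$N_j=4^jN_{j-1}$. Let $p$ be the law of the following random step. Pick a class
$j\ge1$ with probability $2^{-j}$, and take $N_j-G_j$, where
$\mathbb P(G_j=k)=c_jR^{-k}$ for $0\le k<N_j$. The normalizing constants satisfy
$1-1/R\le c_j\le1$. The numbers
\[
d_n={p_n\over mR^n}={1\over m}\sum_{j:\,N_j\ge n}2^{-j}c_jR^{-N_j},\quad n\ge1,
\]
are positive, non-increasing, and at most $d_0=1$. They are realized by
$\bg=\ve_1$ and the matrix $\bH$ whose only non-zero elements are
$h_{i,i+1}=d_i/d_{i-1}$. The resulting $\bM$ is irreducible, and it is
$R$-recurrent because $mf(R)=1$.

Now $t_{N_j}$ is the probability that a random walk with steps $p$ visits $N_j$.
For this to happen, either its first $4^j$ steps all have class less than $j$, or
from some point $x\ge0$ it makes a step of a class $l\ge j$ with $G_l\ge x$. Each
point is visited at most once and $\mathbb P(G_l\ge x)\le R^{-x}$. Therefore
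\[
t_{N_j}\le(1-2^{1-j})^{4^j}+{2^{1-j}R\over R-1}=O(2^{-j}),
\qquad p_{N_j}\ge2^{-j}(1-1/R).
\]
By \eqref{at} below, $d_n/a_n=p_n/((1+m)t_n)$. Hence \eqref{crit} fails, and $\bM$
is null recurrent without the ratio property.

\section{Critical and subcritical cases}\label{Slim}

If $\mu>1$, then $\beta<\infty$, and this case is settled in \cite{Sa}. The next
two propositions remove the assumption $\beta<\infty$ from Propositions 10 and 9
of that paper.

\begin{proposition}\label{pc}
If $\mu=1$, then $m^{(n)}\to\infty$, and for every $i$
\[
\mathbb P_i(\bZ^{(n)}\ne\mathbf 0)\sim u_ia_n/m^{(n)} .
\]
Conditionally on $\bZ^{(n)}\ne\mathbf 0$, the vector $\bZ^{(n)}/m^{(n)}$ converges
in distribution in $\ell^1$ to $X\bv$, where $X$ is exponential with mean $1$.
If $\sum_{k>n}d_k$ varies regularly with index $-\gamma\in(-1,0)$, then
$\mathbb P_i(\bZ^{(n)}\ne\mathbf 0)\sim\gamma u_i/(mn)$.
\end{proposition}

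We say that a Yaglom limit exists if the conditional law of $\bZ^{(n)}$ given
$\bZ^{(n)}\ne\mathbf 0$ converges to a probability law on the countable set of
finite populations.

\begin{proposition}\label{ps}
Let $\mu<1$. Under $\mathbb P_{\bg}$ a Yaglom limit exists if and only if
\eqref{Hg} holds. It is then {\rm LF}$(\tilde\bh,\tilde\bg,\tilde m)$ with
\[
\tilde m={m+\mu\over1-\mu},\qquad
\tilde\bg={1\over1+f(1)}\sum_{k\ge0}\bg\bH^k,\qquad
\tilde\bh=(1+\tilde m)\bv-\tilde m\tilde\bg .
\]
If \eqref{Hi} holds as well, the same limit is obtained under every
$\mathbb P_i$, and
\[
\mathbb P_i(\bZ^{(n)}\ne\mathbf 0)\sim(1-\mu)(1+m)^{-1}u_ia_n .
\]
If $\bM$ is $R$-recurrent, then for any given $i$ a Yaglom limit under
$\mathbb P_i$ exists if and only if $d_n=o(a_n)$.
\end{proposition}

In particular, the process of the Example has no Yaglom limit from any initial
type.

\section{Proofs of Theorems \ref{ren}, \ref{main} and Propositions \ref{pc},
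\ref{ps}}\label{Spr}

We write $*$ for convolution on $\{0,1,\ldots\}$ and $\delta$ for its unit, so
that $(\delta-p)*t=\delta$. For $n>K$ put
\[
D_K(n)=\sum_{K<k\le n}p_kt_{n-k}=t_n-\sum_{k\le K}p_kt_{n-k}.
\]

\subsection{Exchangeability argument}

\begin{lemma}\label{key}
For all $n\ge1$, $r\in\{0,1\}$, $\varepsilon>0$ and integers $J\ge2$,
\[
\sum_{k=1}^n\min(p_{k+r},\varepsilon t_k)\,t_{n-k}
\le{2\over J+1}\,t_{n+r}+2J\varepsilon\,t_n .
\]
\end{lemma}

\begin{proof}
A composition of $n$ is a sequence $(X_1,\ldots,X_N)$ of positive integers with
sum $n$. Give it the weight $p_{X_1}\cdots p_{X_N}$. The total weight is $t_n$.
If $t_n>0$, the normalized weights form a probability law under which the parts
are exchangeable given $N$.

Call a composition \emph{$k$-light} if it has at least $J$ parts and at most one
of its first $J$ parts is $\ge k$. Let $A_k$ be the weight of the $k$-light
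compositions of $n-k$, and let $B_k=t_{n-k}-A_k$. The sum in the lemma is at most
\[
\sum_kp_{k+r}A_k+\varepsilon\sum_kt_kB_k .
\]

Place a part $k+r$ in front of a $k$-light composition of $n-k$. This gives,
injectively, a composition of $n+r$ with $N\ge J+1$ in which at most one of
$X_2,\ldots,X_{J+1}$ is $\ge X_1$. Among any $J+1$ numbers, at most two have the
property that at most one of the others is as large. By exchangeability,
$\sum_kp_{k+r}A_k\le2t_{n+r}/(J+1)$.

If $t_n=0$, the second sum vanishes. Otherwise put $S_i=X_1+\ldots+X_i$. Then
$t_n^{-1}\sum_kt_kB_k$ is the expected number of $i\in[1,N]$ such that
$(X_{i+1},\ldots,X_N)$ is not $S_i$-light. The indices $i=1$ and $i>N-J$
contribute at most $J+1$. For an index $2\le i\le N-J$ to be counted, two of
$X_{i+1},\ldots,X_{i+J}$ must be at least $S_i>\max(X_1,\ldots,X_i)$. Then the two
largest of $X_1,\ldots,X_{i+J}$, with ties broken at random, both lie in the last
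$J$ positions. Given $N$, these indices therefore contribute in expectation at
most
\[
\sum_{i\ge2}{J(J-1)\over(i+J)(i+J-1)}={J(J-1)\over J+1}\le J-1 .
\]
Thus $\sum_kt_kB_k\le2Jt_n$.
\end{proof}

Suppose that $0\le\eta_k\le Cp_{k+r}$ for $k\ge1$, and that $\eta_k=o(t_k)$. For
every $\varepsilon>0$ we have $\eta_k\le C\min(p_{k+r},\varepsilon t_k)$ for large
$k$. Letting first $\varepsilon\to0$ and then $J\to\infty$ in Lemma \ref{key}, we
obtain
\be\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\ {1\over t_n+t_{n+r}}
\sum_{K<k\le n}\eta_kt_{n-k}=0 .
\ee

We will also use a simpler estimate. If $|b_n|\le Cp_n$ for all $n$, and
$z_n=o(t_n)$ are numbers or vectors, then for large $K$ and $n>K$
\be\label{small}
\Big\|(b*z)_n-\sum_{k\le K}z_kb_{n-k}\Big\|
\le Ct_n\sup_{k>K}{\|z_k\|\over t_k},
\ee
because $\sum_kt_kp_{n-k}=t_n$.

\subsection{Proof of Theorem \ref{ren}}

For sequences $b$ and $\varphi$ on $\{0,1,\ldots\}$ put
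$(b\circ\varphi)(j)=\sum_{k\ge0}b_k\varphi(j+k)$. Under absolute convergence,
$b\circ(b'\circ\varphi)=(b*b')\circ\varphi$. We need the following theorem of
Choquet-Deny type, see Shanbhag \cite{Sh} and Lau and Rao \cite{LR}.

\begin{lemma}\label{CD}
Let $w_k\ge0$, $w_0<1$, and $\gcd\{k\ge1:w_k>0\}=1$. If a finite non-negative
sequence $h\not\equiv0$ satisfies $h=w\circ h$, then $h(j)=h(0)s^j$, where $s>0$
and $\sum_kw_ks^k=1$.
\end{lemma}

Call $\varphi$ a \emph{profile} if $t_{n-j}/t_n\to\varphi(j)$ for all $j\ge0$ along
some sequence of $n\to\infty$. If $t_{n-1}=O(t_n)$, then every sequence of $n$ has
a subsequence with a finite profile, and (a) means that all profiles are
identically $1$.

\medskip\noindent{\sc Sufficiency in (i) and (ii).}
Assume (c). For $n>K$,
\be\label{DK}
D_K(n+1)-\theta D_K(n)=p_{K+1}t_{n-K}
+\sum_{K<k\le n}(p_{k+1}-\theta p_k)t_{n-k}.
\ee
The positive part of $p_{k+1}-\theta p_k$ is at most $p_{k+1}$, the negative part
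is at most $\theta p_k$, and both are $o(t_k)$. So \eqref{tail} applies to both.

We first bound the ratios. Fix $K$ so large that the last sum in \eqref{DK} is at
most $(t_n+t_{n+1})/2$ for large $n$. Since $D_K(n)\le t_n$, we get
\be\label{win}
t_{n+1}\le C\max_{0\le k\le K}t_{n-k}\quad\mbox{for large }n .
\ee
Choose $k_0\ge1$ with $t_k>0$ for all $k\ge k_0$. Iterating \eqref{win}, we bound
both $t_{n+1}$ and $t_{n-1}$ by a constant times
$\max_{k_0\le k\le k_0+K}t_{n-k}$. This maximum is $O(t_n)$, because
$t_kt_{n-k}\le t_n$. Hence $t_{n\pm1}=O(t_n)$.

Let $\varphi$ be a profile. Along the corresponding sequence,
\[
D(j):=\lim_{K\to\infty}\lim_n{D_K(n-j)\over t_n}
=\varphi(j)-(p\circ\varphi)(j)\ge0 .
\]
Use \eqref{DK} with $n-j-1$ in place of $n$, divide by $t_n$, and pass to the same
double limit. The term $p_{K+1}\varphi(j+K+1)$ belongs to a convergent series and
so tends to zero. By \eqref{tail} we obtain
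\be\label{D}
D(j)=\theta D(j+1),\quad j\ge0 .
\ee

Iterating $\varphi=D+p\circ\varphi$ gives
\[
\varphi=t\circ D+h,
\]
where $h$ is the decreasing limit of $p^{*N}\circ\varphi$ and satisfies
$h=p\circ h$. If $\sum p_ks^k=1$, then $s$ is the radius of convergence of
$\sum t_kz^k$, so $s=1$. By Lemma \ref{CD}, $h$ is constant, and $h=0$ unless
$q=1$. If $D\not\equiv0$, then \eqref{D} gives $\theta>0$ and
$D(j)=D(0)\theta^{-j}$. In that case $\sum t_k\theta^{-k}<\infty$, which forces
$\theta\ge1$. For $\theta\le1$ we conclude that every profile is constant, and (a)
follows.

For $\theta>1$ every profile has the form $\varphi(j)=1-c+c\theta^{-j}$ with
$c\in[0,1]$. Suppose that $\limsup t_n/t_{n-1}>1$, and choose $\ell>1$ smaller
than both this upper limit and $\theta$. Since $t_n^{1/n}\to1$, there are
infinitely many $n$ with $t_{n-1}/t_{n-2}\ge\ell>t_n/t_{n-1}$. They yield a
profile with
\[
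\varphi(1)/\varphi(2)\ge\ell\ge\varphi(0)/\varphi(1).
\]
This is impossible for $0<c<1$, when $\varphi(0)\varphi(2)>\varphi(1)^2$. It is
also impossible for $c=0$ or $c=1$, when both ratios equal $1$ or both equal
$\theta$. Hence $\varphi(1)\ge1$ for every profile, so $c=0$ and (a) holds.

If $p_n=o(t_n)$, then \eqref{tail} with $\eta=p$ and $r=0$ gives both \eqref{win}
and $D\equiv0$. Every profile then equals its part $h$, so (a) holds and $q=1$.

If $q=1$ and $\limsup(p_{n+1}-p_n)/t_n\le0$, take $\theta=1$ in \eqref{DK} and
apply \eqref{tail} to the positive part only. This gives \eqref{win} and
$D(j)\le D(j+1)$. Since $t\circ D$ is finite and $\sum t_k=\infty$, we get
$D\equiv0$, and again (a) holds.

\medskip\noindent{\sc Necessity in (i) and (ii).}
Assume (a). If $q=1$, then
\[
p_n/t_n\le D_K(n)/t_n\to1-\sum_{k\le K}p_k
\]
for every $K$. Hence $p_n=o(t_n)$, and (b) follows.

Let $q<1$, so that $t$ is summable. Put $z_0=1$ and $z_n=t_n-t_{n-1}=o(t_n)$. Then
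$z_n=(p*z)_n$ for $n\ge2$. Take any sequence of $n$ along which
$p_{n-j}/t_n\to\psi(j)\in[0,1]$ for all $j\ge0$. By \eqref{small},
$z\circ\psi=0$. This says that $t\circ\Delta=0$, where
$\Delta(j)=\psi(j)-\psi(j+1)$. Applying $(\delta-p)\circ{}$ gives $\Delta=0$. Thus
(b) holds, and (b) is a special case of (c).

\medskip\noindent{\sc Proof of (iii).}
Let $p_n/t_n\to c$. By (ii) we may assume $c>0$. We have
$p_1t_{n-1}\le t_n-p_n$ for $n\ge2$. So $t_{n-1}=O(t_n)$, and $c<1$ because
$t_n^{1/n}\to1$. Put $\sigma=t*t$ and $\eta=p-ct$, so that $\eta_n=o(t_n)$. For
large $n$,
\[
\sigma_n\le2\sum_{k\le n/2}t_kt_{n-k}\le{4\over c}\sum_kt_kp_{n-k}={4\over c}t_n .
\]
Consequently $(t*\sigma)_n=O(t_n)$ as well.

Differentiating the generating function of $t$ gives
$nt_n=\sum_kkp_k\sigma_{n-k}$. By symmetry,
$\sum_kkt_k\sigma_{n-k}=n(t*\sigma)_n/3$. Splitting the sum at a large fixed $k$
shows that $\sum_kk|\eta_k|\sigma_{n-k}=o(nt_n)$. Hence $c(t*\sigma)_n\sim3t_n$.
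The identities $t=\delta+p*t$ and $\sigma=t+p*\sigma$ now yield, for $n\ge1$,
\be\label{two}
t_n-(\eta*t)_n=c\sigma_n,\qquad \sigma_n-(\eta*\sigma)_n=4t_n+o(t_n).
\ee

Let $\varphi$ be a profile, and pass to a subsequence along which also
$\sigma_{n-j}/t_n\to\psi(j)$ for all $j$. Fatou's lemma, applied at both ends of
the convolution $t*t$, gives $2\,t\circ\varphi\le\psi\le4\varphi/c$. Also
$p\circ\varphi\le\varphi$. So all the series below converge absolutely. In
\eqref{two}, the terms containing $\eta_k$ with $k>K$ sum to at most
$Ct_n\sup_{k>K}|\eta_k|/t_k$. We may therefore pass to the limit:
\[
(\delta-\eta)\circ\varphi=c\psi,\qquad(\delta-\eta)\circ\psi=4\varphi .
\]
Put $w=p+ct$. From $(\delta-p)*t=\delta$ we get
$(\delta-\eta)^{*2}-4c\delta=(\delta-w)^{*2}$. Hence the sequence
\[
E:=(\delta-w)\circ\varphi=c(\psi-2\,t\circ\varphi)\ge0
\]
satisfies $E=w\circ E$. Iterating $\varphi=E+w\circ\varphi$ gives
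$\varphi\ge NE$ for every $N$, so $E=0$.

By Lemma \ref{CD}, $\varphi(j)=s^j$, where $s$ is the unique positive root of
$\sum w_ks^k=1$. All profiles thus coincide, so $t_{n-1}/t_n\to s$, and $s=1$.
Finally, $\sum w_k=1$ means that $q<1$ and $q+c/(1-q)=1$. \qed

\subsection{Proof of Theorem \ref{main}}

We begin with a key renewal theorem in ratio form.

\begin{lemma}\label{krt}
Assume {\rm(a)}. Let $\bx_n$ be numbers or vectors in $\ell^1$ with
$\|\bx_n\|\le Cp_n$ for $n\ge1$, and put $\by=\bx*t$. Then $\by_n/t_n$ converges
if and only if $\bx_n-p_n\bxi=o(t_n)$ for some $\bxi$. The limit is
$\sum_{k\ge0}\bx_k+(1-q)\bxi$.
\end{lemma}

\begin{proof}
Suppose that $\bx'_n:=\bx_n-p_n\bxi=o(t_n)$. For $n\ge1$ we have
$\by_n=t_n\bxi+(\bx'*t)_n$. By (a), and by \eqref{tail} with
$\eta_k=\|\bx'_k\|$, we get $\by_n/t_n\to\bxi+\sum\bx'_k$, which is the stated
limit.

Conversely, let $\by_n/t_n\to\by_\infty$. If $q=1$, then $p_n=o(t_n)$ and any
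$\bxi$ will do. If $q<1$, the sequence $\bz_n=\by_n-t_n\by_\infty=o(t_n)$ is
summable, and
\be\label{xz}
\bx_n=\bz_n-(p*\bz)_n,\quad n\ge1 .
\ee
By \eqref{small} and (b), $(p*\bz)_n=p_n\sum_k\bz_k+o(t_n)$. So we can take
$\bxi=-\sum_k\bz_k$.
\end{proof}

From now on $p_n=md_nR^n$ for $n\ge1$. By the definition of $R$, the series
$\sum t_ns^n=(1-mf(Rs))^{-1}$ has radius of convergence $1$, so Theorem \ref{ren}
applies. Put
\[
\bx_n=R^n\bg\bH^n,\qquad\by_n=R^n\bg\bM^n,\qquad
p^{(i)}_n=mR^n\ve_i\bH^n\one\ \ (n\ge1),\qquad p_0^{(i)}=0 .
\]
Then $\|\bx_n\|=p_n/m$ for $n\ge1$, and $p^{(i)}\le C_ip$ by \eqref{dom}. Induction
in \eqref{M} gives, as in \cite{Sa},
$\bM^n=\bH^n+m\sum_{k=1}^n\bH^k\one\bg\bM^{n-k}$. It follows that
\be\label{rows}
\by=\bx*t,\qquad R^n\ve_i\bM^n=R^n\ve_i\bH^n+(p^{(i)}*\by)_n .
\ee
Summing the coordinates, we find for $n\ge1$
\be\label{at}
R^na_n={1+m\over m}\,t_n,\qquad
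{\|\ve_i\bM^n\|\over a_n}={(p^{(i)}*t)_n\over t_n}.
\ee
Statements (i) and (v) are now translations of parts (i) and (iii) of Theorem
\ref{ren}.

\medskip\noindent{\sc Proof of (ii).}
Assume \eqref{Hg}. Multiplying it by $\bH\one$ gives
$d_{n+1}-(\bpi\bH\one)d_n=o(a_n)$, so (a) holds by (i). Lemma \ref{krt} with
$\bxi=\bpi/m$ then shows that $\bg\bM^n/a_n\to\bv$, with $\bv$ as in \eqref{uv}.

Conversely, if $\bg\bM^n/a_n$ converges, then so does $a_{n+1}/a_n$, because the
column $\bM\one$ is bounded. Thus (a) holds, and Lemma \ref{krt} gives \eqref{Hg}
with some $\bpi\in\ell^1$. If $q=1$, then $d_n=o(a_n)$, and $\bpi$ may be replaced
by any probability vector. If $q<1$, then $\limsup d_n/a_n>0$ by Theorem
\ref{ren}(ii). So $\bg\bH^n/d_n\to\bpi$ along a subsequence, and $\bpi$ is a
probability vector.

Now assume \eqref{Hg}, fix $i$, and consider the condition
\be\label{kap}
p^{(i)}_n-\kappa_ip_n=o(t_n).
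\ee
It follows from \eqref{Hi} by summing the coordinates. It also follows from
\eqref{PF}, by \eqref{at} and Lemma \ref{krt}, and the preceding argument shows
that one can take $\kappa_i\ge0$. We may therefore assume \eqref{kap}. Lemma
\ref{krt} then gives $(p^{(i)}*t)_n/t_n\to u_i$, with $u_i$ as in \eqref{uv}.

Put $\by_\infty=(1+m)\bv/m$ and $\bz_n=\by_n-t_n\by_\infty=o(t_n)$. Apply
\eqref{small} with $b=p^{(i)}-\kappa_ip$, and then \eqref{xz}, which holds for any
$q$. We get
\[
(p^{(i)}*\bz)_n=\kappa_i(p*\bz)_n+o(t_n)=-\kappa_i\bx_n+o(t_n).
\]
Substituting this into \eqref{rows} yields
\[
\ve_i\bM^n=u_ia_n\bv+(\ve_i\bH^n-\kappa_i\bg\bH^n)+o(a_n).
\]
In view of \eqref{Hg}, this proves that \eqref{PF} and \eqref{Hi} are equivalent.

\medskip\noindent{\sc Proof of (iii).}
Condition \eqref{crit} says that $p_n=o(t_n)$. It implies $q=1$ by Theorem
\ref{ren}, and it implies \eqref{Hg} and \eqref{Hi} by \eqref{dom}. Conversely,
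the ratio property implies (a), which for $q=1$ gives $p_n=o(t_n)$.

If $\beta<\infty$, then $t_n\to1/\beta$ by the renewal theorem, while $p_n\to0$.
If $\mu>1$, then $R<1$ and $\beta<\infty$. If $\mu=1$, then $R=q=1$ and $p_n$ is
non-increasing for $n\ge1$. Hence $t_n\ge p_n\sum_{k<n}t_k$, where the last sum
tends to infinity. In each case $p_n=o(t_n)$.

\medskip\noindent{\sc Proof of (iv).}
Let $q=1$ and $\chi(x)=x-1-\log x\ge0$. For fixed $k$, the Ces\`aro means of
$\log(t_{n-k}/t_n)$ tend to zero, because the sum telescopes and
$\log t_n=o(n)$. Since $\sum_{k\le K}p_kt_{n-k}/t_n\le1$, it follows that
\[
\limsup_{N\to\infty}{1\over N}\sum_{K<n\le N}\sum_{k=1}^Kp_k\,
\chi(t_{n-k}/t_n)\le1-\sum_{k\le K}p_k .
\]
Letting $K\to\infty$, we see that the Ces\`aro means of each
$\chi(t_{n-k}/t_n)$ tend to zero. By a diagonal argument there is a set $A$ of
density one along which $t_{n-k}/t_n\to1$ for every $k$. The shifted sets $A-j$,
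$j\ge0$, have the same property.

Along each of these sets $D_K(n)/t_n\to1-\sum_{k\le K}p_k$, which is small for
large $K$. As $\|\bx_k\|=p_k/m$ for $k\ge1$, we get
$\by_{n-j}/t_n\to\sum_k\bx_k$ along $A$ for every $j$. Along $A$ we also have
$p_n=o(t_n)$. Finally, $p^{(i)}\le C_ip$ and $\|\by_n\|\le(1+1/m)t_n$, so the same
bound on $D_K(n)$ permits termwise passage to the limit in \eqref{rows}. This
gives \eqref{PF} along $A$. \qed

\subsection{Proof of Propositions \ref{pc} and \ref{ps}}

\begin{proof}[Proof of Proposition \ref{pc}]
The ratio property holds by Theorem \ref{main}(iii), and
$1+m^{(n)}=(1+m)\sum_{k<n}t_k\to\infty$. The survival asymptotics follow from
\eqref{hn}. By \eqref{mn}, $\bg^{(n)}$ is a weighted average of the vectors
$\bg\bM^k/a_k$ with total weight tending to infinity, so $\bg^{(n)}\to\bv$.

Given survival, $\bZ^{(n)}$ consists of one particle together with a geometric
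number $N_n$ of particles whose types are independent with law $\bg^{(n)}$. We
have $N_n/m^{(n)}\to X$ in distribution. By Chebyshev's inequality, the empirical
law of these types converges to $\bv$ in probability in each coordinate. Since
$\bv$ is a probability vector, the convergence also holds in norm. This proves the
limit theorem.

For the last claim put $Q_n=\mathbb P_{\bg}(\bZ^{(n)}\ne\mathbf 0)$. This sequence
is non-increasing, and $1+m^{(n+1)}=(1+m^{(n)})(1+mQ_n)$ by \eqref{mn} and
\eqref{hn}. By Karamata's Tauberian theorem, $\sum_{k<n}t_k$ varies regularly with
index $\gamma$. Hence, for every $x>1$,
\[
\sum_{n\le k<xn}\log(1+mQ_k)\to\gamma\log x .
\]
Using monotonicity and letting $x\downarrow1$, we obtain $nmQ_n\to\gamma$. It
remains to note that $\mathbb P_i(\bZ^{(n)}\ne\mathbf 0)\sim u_iQ_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ps}]
For $\mu<1$, \eqref{rows} gives $\sum_k\bg\bM^k=(1-\mu)^{-1}\sum_k\bg\bH^k$. Hence
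$m^{(n)}\to\tilde m$ and $\bg^{(n)}\to\tilde\bg$. Given survival, the probability
that $\bZ^{(n)}=\ve_j$ is the $j$-th coordinate of
$(1+m^{(n)})^{-1}\bh^{(n)}/\|\bh^{(n)}\|$. On a countable set, convergence to a
probability law is convergence in total variation. So a Yaglom limit exists if and
only if $\bh^{(n)}/\|\bh^{(n)}\|$ converges. By \eqref{hn}, this means that
$\bx\bM^n/\|\bx\bM^n\|$ converges, where $\bx$ is the initial law. Theorem
\ref{main} and \eqref{hn} now give all the assertions except the necessity in the
last one.

Let $q=1$, and suppose that $\ve_i\bM^n/\|\ve_i\bM^n\|$ converges. Put
$b=p^{(i)}*t$. By \eqref{at} and the boundedness of $\bM\one$, the ratio
$b_{n+1}/b_n$ converges. Its limit is $1$, because
$p^{(i)}_1t_{n-1}\le b_n\le C_it_n$. The same bounds show that
$\ell=\liminf t_n/b_n$ is positive and finite. Moreover,
$\liminf t_{n-k}/b_n=\ell$ for every $k$.

Take a subsequence along which $t_n/b_n\to\ell$. From
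$t_n=\sum_{k\le K}p_kt_{n-k}+D_K(n)$ and $q=1$ we find, along this subsequence,
\[
\limsup D_K(n)/b_n\le\ell\sum_{k>K}p_k,\qquad t_{n-k}/b_n\to\ell
\quad\mbox{for every }k .
\]
Since $p^{(i)}\le C_ip$, the identity $1=\sum_kp^{(i)}_kt_{n-k}/b_n$ gives
$1=\ell\sum_kp^{(i)}_k$. Along the full sequence, the same identity and Fatou's
lemma give
\[
1\ge p_1^{(i)}\limsup t_{n-1}/b_n+\ell\sum_{k\ge2}p^{(i)}_k .
\]
Therefore $t_n\sim\ell b_n$. Thus (a) holds, and $d_n=o(a_n)$ by Theorem
\ref{ren}(ii).
\end{proof}

\end{document}
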